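\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\leg}{\Lambda}
\DeclareMathOperator{\rot}{rot}

\tikzset{
  front/.style={thick, x=.42cm, y=.5cm, baseline=.65cm},
  hz/.style={out=0, in=180}
}

\title[Bounds for the Lagrangian cobordism relation]{Bounds for the Lagrangian cobordism relation from two local moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sabloff, Vela-Vick, and Wong proved that null-homologous Legendrian links with equal rotation numbers have common upper and lower bounds under exact Lagrangian cobordism. We give a short, elementary proof, valid in every contact $3$-manifold. Two local moves on fronts, general position, and the Whitney--Graustein theorem replace convex surface theory, handle graphs, and the classification of Legendrian unknots.
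\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For Legendrian links in a contact $3$-manifold, write $\leg \preceq \leg'$ if the symplectization contains an exact, oriented Lagrangian cobordism from $\leg$ to $\leg'$. This preorder is restrictive. In $\R^3$, such a cobordism preserves the rotation number, and its Euler characteristic is dictated by the Thurston--Bennequin numbers of its ends \cite{Cha10}. Many pairs of links are therefore incomparable, and one looks instead for a link lying above both or below both.

Lower bounds in $\R^3$ go back to Boranda, Traynor, and Yan \cite{BTY13}. Lazarev \cite{Laz20} constructed upper bounds in higher dimensions, for a broader notion of cobordism. Sabloff, Vela-Vick, and Wong \cite{SVW21} then obtained both bounds in tight contact $3$-manifolds, and the published version \cite{SVW24} removes the tightness assumption. Their method is to present each link as the result of \emph{simultaneous} surgeries on a common unknot, recorded by a handle graph. In \cite{SVW21}, this requires convex Seifert surfaces, two applications of the Legendrian Realization Principle, and the Eliashberg--Fraser classification of unknots \cite{EF98}. Related later constructions \cite{SVWW23, EL24} rely on the Fuchs--Tabachnikov stabilization theorem \cite{FT97}.

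Our purpose is to prove the theorem of Sabloff, Vela-Vick, and Wong with none of these tools.

\begin{theorem}[cf.\ {\cite[Theorem~1.1]{SVW21}}]
\label{thm:main}
Let $\leg_1, \dots, \leg_m$ be oriented Legendrian links in a contact $3$-manifold $(Y,\xi)$, with Seifert surfaces $\Sigma_1, \dots, \Sigma_m$. If the rotation numbers $\rot_{[\Sigma_i]}(\leg_i)$ are all equal, then $Y$ contains oriented Legendrian links $\leg_\pm$ with $\leg_- \preceq \leg_i \preceq \leg_+$ for every $i$.
\end{theorem}

\begin{remark}
Tightness plays no role. The cobordisms are built from Legendrian isotopies and $1$-handles alone, and $\leg_-$ may be taken to be an unknot in a Darboux ball.
\end{remark}

The argument also recovers the refinement in \cite[Proposition~1.5]{SVW21}.

\begin{proposition}
\label{prop:slices}
For $m=2$, the cobordisms in Theorem~\ref{thm:main} can be chosen to be decomposable and such that the two composites from $\leg_-$ to $\leg_+$, which contain $\leg_1$ and $\leg_2$ respectively as collared slices, are isotopic through exact Lagrangian cobordisms.
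\end{proposition}

The idea is to allow surgeries to be undone as well as done, which gives an equivalence relation, and to correct their directions afterwards, one at a time. There are three steps.
\begin{enumerate}
\item After two zigzags are added, a surgery can be undone by another surgery. Hence equivalent links have a common lower bound.
\item Next to a zigzag, one surgery creates a crossing. Hence strands may pass through each other, and links with equal rotation numbers are equivalent.
\item Two surgery arcs on the same link are generically disjoint. Hence the lower bound yields an upper bound.
\end{enumerate}

Several ingredients have precedents. Zigzags of cobordisms are studied in \cite[Section~6]{SVW21} and \cite{SVWW23}. Our two local moves are close relatives of the front moves in \cite{BTY13} and \cite[Section~4]{SVW21}, and Etnyre and Leverson \cite{EL24} carry stabilizations along cobordisms as we do in the first step. The second step is an embedded analogue of Arnol'd's cobordism classification of fronts \cite{Arn80}. Taking the union of disjoint handles is the idea of \cite{Laz20, SVW21}. We apply it to just two handles and iterate by the diamond argument from rewriting theory \cite{New42}, which is why no simultaneous presentation is needed.

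Section~\ref{sec:background} collects the standard facts that we use. The three steps occupy Sections~\ref{sec:lower}, \ref{sec:equiv}, and~\ref{sec:upper}, the last of which ends with the proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:slices}.

\section{Cobordisms, surgeries, and fronts}
\label{sec:background}

In this section, we fix notation and recall the background. Throughout, $Y$ is connected, $\xi = \ker\alpha$ is oriented by $d\alpha$, and links are nonempty, oriented, and Legendrian. We take Seifert surfaces to be connected. This loses nothing: a tube can reach either side of a component with boundary, so components can be tubed together without changing the relative homology class.

\subsection{Legendrian links}
\label{ssec:links}

The standard contact structure on $\R^3$ is $\ker(dz - y\,dx)$. A \emph{Darboux ball} is the image of an open round ball about the origin under a coorientation-preserving contact embedding. The \emph{dilations} $(x,y,z) \mapsto (\lambda x, \lambda y, \lambda^2 z)$ preserve the contact structure and contract the ball to its center.

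Given a trivialization $\tau$ of $\xi$ near a link $\leg$, let $\rot_\tau(\leg)$ be the total winding number of the tangent vector of $\leg$. If $\tau$ extends over a Seifert surface $\Sigma$, this is $\rot_{[\Sigma]}(\leg)$. We use four textbook facts; see \cite{Etn05, Gei08} for the first three.
\begin{itemize}
\item[(F1)] Legendrian isotopies extend to compactly supported contact isotopies. Contact isotopies supported near a point can move it in any direction, so contact isotopies act transitively on a connected contact manifold.
\item[(F2)] An embedded arc that is Legendrian near its ends can be $C^0$-approximated, relative to its ends, by an embedded Legendrian arc.
\item[(F3)] A positive or negative \emph{stabilization} $S_\pm$ adds a zigzag to the front in a Darboux chart and changes the rotation number by $\pm1$. Up to Legendrian isotopy, it depends only on the sign and the component, and stabilizations commute. We write $S = S_+S_-$, with both zigzags on one component.
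\item[(F4)] (Whitney--Graustein) Two Legendrian knots in $\R^3$ with the same rotation number are homotopic through Legendrian immersions. See \cite[Proposition~4]{Gei09} for a short proof by cancelling cusps.
\end{itemize}

\subsection{Lagrangian cobordisms and ambient surgery}
\label{ssec:surgery}

A \emph{Lagrangian cobordism} from $\leg_-$ to $\leg_+$ is an oriented embedded surface $L \subset \R \times Y$ that agrees with $\R \times \leg_\pm$ for $\pm t \gg 0$ and is compact in between, such that $e^t\alpha|_L$ has a primitive that is constant for $t \ll 0$ and constant for $t \gg 0$. Such cobordisms can be concatenated, and a Legendrian isotopy induces one \cite{Cha10, EHK16}.

A \emph{surgery arc} for $\leg$ is an embedded, oriented Legendrian arc $D$ with $D \cap \leg = \partial D$, such that the tangent vectors of $D$ and $\leg$ form a positive basis of $\xi$ at both endpoints. We are free to choose the directions at the ends, so by (F2) every path between distinct points of $\leg$ is $C^0$-close to a surgery arc.

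In the \emph{model}, the front of $\leg$ is the pair of facing cusps $z = \pm(|x|-1)^{3/2}$, $|x| \geq 1$, whose upper branches point in the same horizontal direction, and $D$ is the segment between the cusps. \emph{Surgery along $D$} replaces the cusps by two disjoint strands, running just above and just below $D$. We call the result $\leg_D$.

\begin{theorem}[Dimitroglou Rizell {\cite[Section~4]{Dim16}}; see also \cite{BST15, EHK16}]
\label{thm:handle}
Every surgery arc $D$ has a contact chart around it in which $\leg \cup D$ is the model. There is a Lagrangian cobordism from $\leg$ to $\leg_D$, called a $1$-handle, that is cylindrical over the complement of a small neighborhood of $D$.
\end{theorem}

Surgery removes one upward and one downward cusp, so it preserves $\rot_\tau$ whenever $\tau$ is defined near $\leg \cup D$.

\begin{remark}
\label{rmk:room}
The size of the chart does not matter. Choose an odd function $v$ with $v' \geq -2$ and $v(x) = 2-2x$ for $x \geq 1$. The flow of the contact vector field
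\[
  v(x)\,\partial_x - (3+v'(x))\,y\,\partial_y - 3z\,\partial_z
\]
preserves the model and pushes any compact set into any neighborhood of $D$. So compactly supported moves on the model can always be squeezed into the chart. Cutting off the Hamiltonian of this flow gives a contact isotopy of $Y$ that preserves $\leg$ and makes the surgery, and its handle, as thin as we like.
\end{remark}

\begin{definition}
Write $\leg \to \leg'$ if $\leg'$ is Legendrian isotopic to $\leg_D$ for some surgery arc $D$. By (F1), this is a relation on Legendrian isotopy classes. Let $\leq$ be the preorder that it generates. Let $\sim$ be the equivalence relation that it generates, which we call \emph{surgery equivalence}.
\end{definition}

By Theorem~\ref{thm:handle}, $\leg \leq \leg'$ implies $\leg \preceq \leg'$.

\subsection{Words for fronts}

We read a front from left to right, numbering its strands from the top. The letters $\ell_i$, $r_i$, and $\sigma_i$ denote a left cusp, a right cusp, and a crossing involving strands $i$ and $i+1$, and $\cong$ denotes Legendrian isotopy. Thus $\ell_i r_{i+1}$ is a zigzag on strand $i$, and $\ell_i \sigma_{i+1} r_i$ is the kink added to strand $i$ by a Legendrian Reidemeister~I move. A surgery deletes a subword $r_i \ell_i$ whose two upper branches point in the same direction. We mark this subword with brackets.

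\section{Lower bounds via stabilization}
\label{sec:lower}

In this section, we turn a surgery equivalence into a cobordism by stabilizing one end.

\begin{proposition}
\label{prop:lower}
If $K$ is a knot and $K \sim \leg$, then $S^n(K) \leq \leg$ for all sufficiently large $n$.
\end{proposition}

The proof rests on the first local move.

\begin{lemma}
\label{lem:reverse}
If $\leg \to \leg'$, then $\widehat{\leg}' \to \leg$ for a link $\widehat{\leg}'$ obtained from $\leg'$ by one positive and one negative stabilization, possibly on different components.
\end{lemma}

\begin{proof}
In the model, $\leg$ is $r_1\ell_1$ and $\leg'$ is a pair of oppositely directed strands. Form $\widehat{\leg}'$ by adding the zigzag $\ell_1 r_2$ to the upper strand and the zigzag $\ell_2 r_3$ to the lower one. These have the same shape and opposite directions, hence opposite signs. Then
\begin{equation}
\label{eq:reverse}
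  \ell_1\,[r_2\,\ell_2]\,r_3 \;\to\; \ell_1 r_3 \;\cong\; r_1 \ell_1,
\end{equation}
as in the top row of Figure~\ref{fig:moves}. The surgery is allowed because the upper branches of both bracketed cusps point in the direction of the lower strand. The last step is a planar isotopy.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[front]
  \draw (1,2.5) to[hz] (3,3) -- (9,3);
  \draw (1,2.5) to[hz] (4,1.5);
  \draw (0,1) -- (2.5,1) to[hz] (4,1.5);
  \draw (5,1.5) to[hz] (6.5,2) -- (9,2);
  \draw (5,1.5) to[hz] (8,.5);
  \draw (0,0) -- (6,0) to[hz] (8,.5);
  \draw[red, densely dotted] (4,1.5) -- (5,1.5);
  \draw[->] (0,1) -- (1,1);
  \draw[->] (2,0) -- (.8,0);
\end{tikzpicture}
$\quad\to\quad$
\begin{tikzpicture}[front]
  \draw (1,2.5) to[hz] (3,3) -- (9,3);
  \draw (1,2.5) to[hz] (3,2) -- (9,2);
  \draw (0,1) -- (6,1) to[hz] (8,.5);
  \draw (0,0) -- (6,0) to[hz] (8,.5);
\end{tikzpicture}
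$\quad\cong\quad$
\begin{tikzpicture}[front]
  \draw (0,2.3) to[hz] (3.5,1.5);
  \draw (0,.7) to[hz] (3.5,1.5);
  \draw (5.5,1.5) to[hz] (9,2.3);
  \draw (5.5,1.5) to[hz] (9,.7);
\end{tikzpicture}

\vspace{.8cm}

\begin{tikzpicture}[front]
  \draw (1,2.5) to[hz] (3,3) -- (9,3);
  \draw (1,2.5) to[hz] (4,1.5);
  \draw (0,1) -- (2.5,1) to[hz] (4,1.5);
  \draw (5,1.5) to[hz] (6.5,2) to[hz] (8,1.5);
  \draw (5,1.5) to[hz] (7.7,0) -- (9,0);
  \draw (0,0) -- (5.3,0) to[hz] (8,1.5);
  \draw[red, densely dotted] (4,1.5) -- (5,1.5);
  \draw[->] (0,1) -- (1,1);
  \draw[->] (0,0) -- (1,0);
\end{tikzpicture}
$\quad\to\quad$
\begin{tikzpicture}[front]
  \draw (1,2.5) to[hz] (3,3) -- (9,3);
  \draw (1,2.5) to[hz] (3,2) -- (6.5,2) to[hz] (8,1.5);
  \draw (0,1) -- (5,1) to[hz] (7.7,0) -- (9,0);
  \draw (0,0) -- (5.3,0) to[hz] (8,1.5);
\end{tikzpicture}
$\quad\cong\quad$
\begin{tikzpicture}[front]
  \draw (0,1) to[hz] (3,0) -- (9,0);
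  \draw (0,0) to[hz] (3,1) -- (6.5,1) to[hz] (8,1.5);
  \draw (5,2.5) to[hz] (8,1.5);
  \draw (5,2.5) to[hz] (7,3) -- (9,3);
\end{tikzpicture}
\caption{The two local moves, with surgery arcs dotted. Top: move \eqref{eq:reverse} undoes a surgery. Bottom: move \eqref{eq:cross} creates a crossing.}
\label{fig:moves}
\end{figure}

\begin{lemma}
\label{lem:stab}
\leavevmode
\begin{itemize}
\item[(a)] If $\leg \leq \leg'$, then each stabilization $S_\pm(\leg')$ satisfies $S_\pm(\leg) \leq S_\pm(\leg')$ for some stabilization of $\leg$ of the same sign.
\item[(b)] \textup{(cf.\ \cite[Lemma~3.3]{BTY13}, \cite[Lemma~3.2]{SVW21})} We have $S(\leg) \leq \leg$, whichever component is stabilized.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), it is enough to treat one surgery. Slide the zigzag out of the surgery region by (F3); it can then be added before the surgery instead of after.

For (b), let $\leg' = \leg_D$, where $D$ has both ends on the given component. The two zigzags in Lemma~\ref{lem:reverse} slide out of the surgery region onto that component, so $S(\leg) \to \widehat{\leg}' \to \leg$.
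\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By Lemma~\ref{lem:stab}(b), it suffices to find one $n$. We induct along a chain of surgeries and inverse surgeries from $K$ to $\leg$, starting from $S^0(K) \leq K$. Let $\leg'$ be the link preceding $\leg$ in the chain, and suppose $S^n(K) \leq \leg'$. If $\leg' \to \leg$, then $S^n(K) \leq \leg$. If $\leg \to \leg'$, take $\widehat{\leg}'$ from Lemma~\ref{lem:reverse} and apply Lemma~\ref{lem:stab}(a) twice. Since $K$ has only one component, this gives $S^{n+1}(K) \leq \widehat{\leg}' \to \leg$.
\end{proof}

\section{Surgery equivalence via homotopy}
\label{sec:equiv}

In this section, we show that the rotation number determines the surgery equivalence class of a null-homologous link.

\begin{proposition}
\label{prop:equiv}
Let $\leg$ be a link with Seifert surface $\Sigma$. Let $K$ be a knot in a Darboux ball whose rotation number in that ball is $\rot_{[\Sigma]}(\leg)$. Then $K \sim \leg$.
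\end{proposition}

First, the second local move lets strands pass through each other.

\begin{lemma}
\label{lem:homotopy}
Links that are homotopic through Legendrian immersions are surgery equivalent.
\end{lemma}

\begin{proof}
We recall the usual general position argument (cf.\ \cite{Arn95}). In a suitable Darboux chart, two nearby branches have fronts $z = f(x)$ and $z = g(x)$, where $f$ and $g$ can be perturbed freely. The branches meet where $g-f$ has a critical point with critical value $0$. By transversality, a generic homotopy is an isotopy except at finitely many times, at each of which a single nondegenerate critical value passes through $0$ with nonzero speed. It suffices to treat one such time.

Nondegeneracy means that the two tangent vectors at the double point are independent, so we may choose the chart so that both branches point to the right. Name them so that $g-f$ has a minimum. After subtracting $f$ from $z$ and applying the Morse lemma in $x$, the fronts at the singular time are $z=0$ and $z=x^2$. Up to isotopy, the links just before and after are the links $\leg_\uparrow$ and $\leg_\downarrow$, in some order, obtained by pushing the vertex of the parabola up or down. Their words are the empty word and $\sigma_1\sigma_1$. The singular picture is invariant under dilation, so compactly supported moves on it can be shrunk into the chart.

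On two strands that both point to the right, we have
\begin{equation}
\label{eq:cross}
  \ell_1 r_2 \;\cong\; \ell_1\,[r_2\,\ell_2]\,\sigma_3 r_2 \;\to\; \ell_1 \sigma_3 r_2 \;\cong\; \sigma_1\,\ell_1 r_2,
\end{equation}
as in the bottom row of Figure~\ref{fig:moves}. The first step is a Reidemeister~I move on the lower strand, the upper branches of both bracketed cusps point to the left, and the last step is a planar isotopy. Now apply $S$ to the upper strand, with one of its two zigzags placed in the chart as $\ell_1r_2$. Using \eqref{eq:cross} twice gives $S(\leg_\uparrow) \leq S(\leg_\downarrow)$. By Lemma~\ref{lem:stab}(b), $\leg_\uparrow \sim \leg_\downarrow$.
\end{proof}

Next, we cut a link into small pieces. In view of Lemma~\ref{lem:homotopy}, we need not control how the pieces are knotted or linked.

\begin{lemma}
\label{lem:cut}
Let $N$ be an open neighborhood of a Seifert surface $\Sigma$ for $\leg$. Finitely many surgeries in $N$ turn $\leg$ into a link each of whose components lies in a Darboux ball contained in $N$.
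\end{lemma}

\begin{proof}
By successive cuts along properly embedded arcs, cut $\Sigma$ into a disk, the disk into thin strips, and the strips into small squares. If the cuts are fine enough, each square lies in a Darboux ball in $N$. Let $F_k$ be the abstract oriented surface obtained after $k$ cuts, and let $f_k \colon F_k \to \Sigma$ be the natural map.

We claim that $k$ surgeries on $\leg$ can produce a link with an oriented parametrization by $\partial F_k$ that is arbitrarily $C^0$-close to $f_k|_{\partial F_k}$. For $k=0$, take $\leg$ itself. Given such a link for $k$, let $a \subset F_k$ be the next cutting arc. Choose a surgery arc $D$ that is $C^0$-close to $f_k|_a$ and joins the points of the link corresponding to $\partial a$. A thin surgery along $D$ deletes a short interval at each end of $D$ and inserts two strands following $D$, one in each direction. Cutting along $a$ does the same to $\partial F_k$, so the claim holds for $k+1$. The lemma is the claim for the last value of $k$.
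\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Let $N$ be an open regular neighborhood of $\Sigma$. It is connected and homotopy equivalent to a graph, so $\xi|_N$ has a trivialization $\tau$.

A knot in a Darboux ball can be dilated into a small ball about the center, and by (F1) this small ball can be carried anywhere by a contact isotopy. We may therefore assume that the Darboux ball $B$ containing $K$ lies in $N$.

Apply Lemma~\ref{lem:cut} to $\leg$. Carry each component of the result into $B$ in the way just described, staying within $N$ and ignoring the other components. This is a homotopy through Legendrian immersions, and it ends at an embedded link if we send the components to disjoint parts of $B$. Join the components by surgeries in $B$ to form a knot $K'$. By Lemma~\ref{lem:homotopy}, $\leg \sim K'$.

These surgeries and homotopies take place in $N$, so $\rot_\tau(K') = \rot_\tau(\leg) = \rot_{[\Sigma]}(\leg)$. As $B$ is contractible, $\tau|_B$ is homotopic to the standard trivialization, and hence $K$ and $K'$ have the same rotation number in $B$. By (F4), they are homotopic through Legendrian immersions in $\R^3$, and therefore, after dilation, in $B$. Lemma~\ref{lem:homotopy} gives $K' \sim K$.
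\end{proof}

\section{Upper bounds}
\label{sec:upper}

It remains to pass from a lower bound to an upper bound. We do so one pair of surgeries at a time.

\begin{lemma}
\label{lem:diamond}
If $\leg \leq \leg'$ and $\leg \leq \leg''$, then there is a link $\leg_+$ with $\leg' \leq \leg_+$ and $\leg'' \leq \leg_+$.
\end{lemma}

\begin{proof}
Suppose first that $\leg' \cong \leg_{D'}$ and $\leg'' \cong \leg_{D''}$. By (F1), a contact isotopy preserving $\leg$ slides the ends of $D''$ off those of $D'$. Two arcs in a $3$-manifold are generically disjoint, so by (F1) again, a small contact isotopy supported away from $\leg$ moves $D''$ off $D'$. Neither isotopy changes the isotopy class of $\leg_{D''}$. Make the two surgeries thin enough to have disjoint supports (Remark~\ref{rmk:room}), and let $\leg_+$ be the result of doing both. Then $\leg' \to \leg_+$ and $\leg'' \to \leg_+$, each by a \emph{single} surgery.

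In general, write the given chains as
\[
  \leg = \leg_{0,0} \to \dots \to \leg_{p,0} = \leg'
  \qquad\text{and}\qquad
  \leg = \leg_{0,0} \to \dots \to \leg_{0,q} = \leg''.
\]
Fill in a $p \times q$ grid by induction on $i+j$: the first case, applied to $\leg_{i+1,j} \leftarrow \leg_{i,j} \to \leg_{i,j+1}$, supplies $\leg_{i+1,j} \to \leg_{i+1,j+1} \leftarrow \leg_{i,j+1}$. Take $\leg_+ = \leg_{p,q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stabilize an unknot in a Darboux ball to obtain a knot $K$ whose rotation number is the common value of $\rot_{[\Sigma_i]}(\leg_i)$. By Proposition~\ref{prop:equiv}, $K \sim \leg_i$ for every $i$. By Proposition~\ref{prop:lower}, for large $n$ the knot $\leg_- = S^n(K)$ satisfies $\leg_- \leq \leg_i$ for every $i$. Applying Lemma~\ref{lem:diamond} $m-1$ times gives a link $\leg_+$ with $\leg_i \leq \leg_+$ for every $i$. Since $\leq$ implies $\preceq$, the theorem follows.
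\end{proof}

For the refinement, we check that the squares of the grid can be made to commute.

\begin{proof}[Proof of Proposition~\ref{prop:slices}]
Write concatenations from bottom to top, and write $\simeq$ for isotopy through Lagrangian cobordisms with fixed ends. We recall the cobordism induced by a compactly supported contact isotopy $\phi_s$ with Hamiltonian $h_s$ (cf.\ \cite{Cha10, EHK16}). The Hamiltonian $e^t h_s$ generates a lift $\Phi_s$ to $\R \times Y$. Multiply this Hamiltonian by a function of $t$ that climbs from $0$ to $1$ near $t=T$, and let $\Psi_T$ be the resulting time-one map. Then $C_\phi = \Psi_T(\R \times \leg)$ is a cobordism from $\leg$ to $\phi_1(\leg)$. The isotopy $\phi_s^{-1}$ induces an inverse up to $\simeq$, as one sees by stopping both isotopies at time $s$ and letting $s$ decrease to $0$. For any cobordism $L$, the family $\Psi_T(L)$, with $T$ running from very negative to very positive, shows that
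\begin{equation}
\label{eq:slide}
  C_\phi\, \Phi_1(L) \simeq L\, C_\phi .
\end{equation}

Each arrow of the grid is realized by a $1$-handle with isotopy cobordisms on either side. Suppose that the two lower sides of a square have been so realized. By \eqref{eq:slide}, they are isotopic to $H'C'$ and $H''C''$, where $H'$ and $H''$ are $1$-handles on the bottom link and $C'$ and $C''$ are products of isotopy cobordisms. The contact isotopies in the proof of Lemma~\ref{lem:diamond} preserve the bottom link. Their Hamiltonians therefore vanish on it, and the factor $C_\phi$ on the left of \eqref{eq:slide} is a trivial cylinder. So, at the cost of changing $C'$ and $C''$, we may assume that $H'$ and $H''$ have disjoint supports in $Y$.

Realize the upper sides by $(C')^{-1}H''$ and $(C'')^{-1}H'$. The two routes around the square are then isotopic to $H'H''$ and $H''H'$. These are isotopic to each other, by translating one handle past the other in the $t$-direction (as in \cite[Section~2.3]{SVW21}). Filling in the grid this way, and crossing its squares one at a time, we find that the boundary route from $\leg_-$ to $\leg_+$ through $\leg_1$ is isotopic to the one through $\leg_2$.
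\end{proof}

\end{document}
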